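\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}

\title[The Conley conjecture near submanifolds]{The Conley conjecture near nowhere coisotropic submanifolds of arbitrary symplectic manifolds}
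\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 37J46}
\keywords{Conley conjecture, periodic orbits, action selector, equivariant Floer homology}

\begin{abstract}
We prove the Conley conjecture for Hamiltonians supported near a closed nowhere coisotropic submanifold $M$, with no assumption on the ambient symplectic manifold or on the sign of the Hamiltonian. When the symplectic form vanishes on $\pi_2(M)$, a non-trivial time-one map has periodic points of arbitrarily large minimal period, whatever its fixed point set, and the mean actions are dense in an interval. For general $M$, every large prime is a minimal period, provided that the fixed points have only finitely many Floquet multipliers on the unit circle. The proofs use Floer theory only in short action intervals.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $M$ be a closed connected submanifold of a symplectic manifold $(P,\omega)$, and assume that $M$ is \emph{nowhere coisotropic}, i.e., that none of its tangent spaces is coisotropic. This paper concerns periodic orbits of Hamiltonians supported near $M$.

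The Conley conjecture predicts infinitely many periodic orbits for broad classes of Hamiltonian diffeomorphisms; see \cite{SZ,Hi,Gi} and the survey \cite{GG}. Its version for Hamiltonians with displaceable support is due to Viterbo, \cite{Vi}, and Hofer and Zehnder, \cite{HZ}, in Euclidean space, to Schwarz, \cite{Sc}, in closed symplectically aspherical manifolds, and to Frauenfelder and Schlenk, \cite{FS}, in weakly exact convex ones. G\"urel, \cite[Theorem 1.2]{Gu}, found simple periodic orbits of arbitrarily large period for Hamiltonians $H$ supported near $M$. Her theorem has three hypotheses:
\begin{itemize}
\item $P$ is symplectically aspherical;
\item either $P$ is closed, or $P$ is geometrically bounded and wide and $H\geq0$;
\item the fixed points with non-zero (in the open case, positive) action are isolated, in the sense that their actions stay away from zero.
\end{itemize}
We remove all conditions on $P$ and on the sign of $H$. When $\omega|_{\pi_2(M)}=0$, as is the case in \cite{Gu}, we show that the minimal periods are unbounded with no condition on the fixed points either.

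Throughout, $U$ is a tubular neighborhood of $M$, Hamiltonians are one-periodic in time, and $\varphi_H$ is the time-one map of $H$. ``Supported in $U$'' means compactly supported in $U$, and ``contractible'' means contractible in $U$. The \emph{minimal period} of a $k$-periodic orbit is that of its initial point under $\varphi_H$. The orbit is \emph{simple} if its minimal period is $k$.

\subsection{Arbitrary fixed point sets}
When $\omega|_{\pi_2(M)}=0$, a contractible $k$-periodic orbit has a well-defined action. Dividing it by $k$ gives the \emph{mean action}.

\begin{Theorem}\label{thm:exact}
Let $M$ be a closed, connected, nowhere coisotropic submanifold of an arbitrary symplectic manifold, with $\omega|_{\pi_2(M)}=0$. There are a tubular neighborhood $U$ of $M$ and a constant $e>0$ such that the following holds for every $H$ supported in $U$ with $\varphi_H\neq\id$.
\begin{itemize}
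\item[(i)] $H$ has contractible periodic orbits with non-zero action and arbitrarily large minimal period.
\item[(ii)] There is an interval $I=(0,\delta)$ or $I=(-\delta,0)$, with $\delta>0$, such that for every $k=2^j$ each point of $I$ lies within $e/k$ of the mean action of a contractible $k$-periodic orbit.
\item[(iii)] If the non-zero actions of contractible one-periodic orbits stay away from zero, then for every sufficiently large prime $p$ there is a simple contractible $p$-periodic orbit with non-zero action.
\end{itemize}
If $H\geq0$ and $H\not\equiv0$, then automatically $\varphi_H\neq\id$. In this case one can take $I=(0,\delta)$ and replace ``non-zero'' by ``positive'' throughout.
\end{Theorem}

Assertion (iii) alone contains both cases of G\"urel's theorem, and it specifies the periods. Assertion (i) is a counterpart, in all dimensions, of the theorem of Franks and Handel, \cite{FrHa}, on the periods of Hamiltonian diffeomorphisms of surfaces.

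\subsection{Arbitrary submanifolds}
Now let $\omega|_{\pi_2(M)}$ be arbitrary; its image may be dense in $\R$. Denote by $\Lambda(\varphi)$ the set of all eigenvalues of modulus one of $d\varphi(x)$, where $x$ ranges over the fixed points of $\varphi$.

\begin{Theorem}\label{thm:general}
Let $M$ be a closed, connected, nowhere coisotropic submanifold of an arbitrary symplectic manifold. There is a tubular neighborhood $U$ of $M$ with the following property. If $H$ is supported in $U$, the map $\varphi_H$ is not the identity and $\Lambda(\varphi_H)$ is finite, then $H$ has a simple contractible $p$-periodic orbit for every sufficiently large prime $p$.
\end{Theorem}

Outside the interior of the support of $\varphi_H$ we have $d\varphi_H=\id$. Thus $\Lambda(\varphi_H)$ is finite whenever this interior contains only finitely many fixed points. We obtain the Conley conjecture, in the form proved by Viterbo for Euclidean space, with no extra hypothesis.

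\begin{Corollary}
Let $M$ and $U$ be as in Theorem \ref{thm:general}. For every $H$ supported in $U$, either $\varphi_H=\id$ or $\varphi_H$ has infinitely many periodic points in the interior of its support.
\end{Corollary}

\begin{Remark}
One would like to have unbounded minimal periods for all $M$ and all $\varphi_H\neq\id$. We do not settle this when $\omega|_{\pi_2(M)}\neq0$ and, at the same time, $\Lambda(\varphi_H)$ is infinite. In that case we obtain only infinitely many fixed points in the interior of the support.
\end{Remark}

\subsection{Methods and related work}
The idea of playing Smith theory against a uniform bound on the lengths of bars in Floer homology is due to Shelukhin, \cite{Sh}; see also \cite{CGG,AL}, and \cite{BSWX} for equivariant methods on general closed manifolds. It builds on Seidel's equivariant pair-of-pants product, \cite{Se}, and on the Smith inequality in action intervals of Shelukhin and Zhao, \cite{ShZh}. For recent work on the set of mean actions, see \cite{ACPS}.

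These Smith inequalities require a globally defined Floer theory, and they compare an action interval for $\varphi_H$ with a $k$ times longer one for $\varphi_H^k$. In an arbitrary $P$, Floer trajectories can escape from the neighborhood of $M$, and only intervals shorter than a fixed constant $\hbar$ are available. We therefore construct an action selector from short intervals alone, and we prove two substitutes for the Smith inequality, Propositions \ref{prop:double} and \ref{prop:prime}. No virtual techniques are needed.

Working below an energy threshold goes back to Chekanov, \cite{Ch}. Lemma \ref{lem:confine} is akin to the crossing energy estimates of \cite{Us,He,ShZh} and to the barricades of \cite{GT}. The transversality argument in Section \ref{sec:general} borrows from Khovanov and Seidel, \cite{KS}, and from the study of multiple covers by means of twisted operators, as in \cite{We}.

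\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up Floer homology near $M$ in short action intervals. In Section \ref{sec:selector} we define the selector and establish its properties. The two theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Our signs are those of \cite{Gu}. Thus $i_{X_H}\omega=-dH$, and a capped loop $\bar x$ has action
$$
\Aa_H(\bar x)=-\int_{D^2}\bar x^*\omega+\int_0^1H_t(x(t))\,dt.
$$
The spectrum $\Ss(H)$ is the set of actions of capped one-periodic orbits. When $\omega$ vanishes on $\pi_2$, it is compact and has measure zero; see \cite{HZ,Sc}.

Set $H^{(k)}_t=kH_{kt}$ and $\bar H_t=-H_{-t}$. These Hamiltonians generate $\varphi_H^k$ and $\varphi_H^{-1}$. Fix a non-decreasing function $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For an autonomous $L$, put
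$$
(H\#L)_t=H_t+\chi'(t)\,L\circ(\varphi_H^t)^{-1}.
$$
This Hamiltonian is one-periodic, and its flow for $t\in[0,1]$ is $\varphi_H^t\varphi_L^{\chi(t)}$.

We work in $P\times\T^2$, whose dimension we denote by $2n$. A Hamiltonian on $P$ is regarded as one on $P\times\T^2$. This affects neither periods nor actions, and it adds only the eigenvalue $1$.

Let $r=\operatorname{dist}(\cdot,M)^2/r_0^2-1$, pulled back from $P$. We take $r_0$ so small that $\{r\leq2\}$ is the product of $\T^2$ with a compact tubular neighborhood of $M$. Set
$$
V=\{r<-1/2\},\qquad W_j=\{r\leq j\},\qquad C_j=\{j-1/2\leq r\leq j\},\qquad j=1,2.
$$
We write $(W,C)$ for either pair $(W_j,C_j)$, and all constants are chosen to work for both. A loop in $U\times\T^2\subset V$ is contractible there if and only if it is contractible in $W$.

Fix a small Darboux ball $B=\{|z|\leq\rho_0\}$ with center $m$, such that the ball $2B$ lies in $\{-1/2<r<0\}$. Let $g_0\geq0$ be a radial bump function supported in $2B$, equal to $1-|z|^2$ on $B$, whose only critical values are $0$ and $1$. Fix a compatible almost complex structure $J_0$ that is standard on $B$.

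\subsection{Solutions with small energy}
We begin with a uniform version of a standard fact; cf.\ \cite{SZ}.

\begin{Lemma}\label{lem:small}
There are a convex $C^\infty$-neighborhood $\Uu$ of $0$ in $C^\infty(W)$, a contractible $C^\infty$-neighborhood $\Jj$ of $J_0$, and $\hbar_0>0$ with the following properties for all $L\in\Uu$ and $J\in\Jj$.
\begin{itemize}
\item The orbits of $L$ of period at most one are constant, and the linearization of $X_L$ at a zero has eigenvalues of modulus less than one.
\item Non-constant $J$-holomorphic spheres in $W$ have area at least $\hbar_0$.
\item Floer trajectories of $(L,J)$ in $W$ with energy less than $\hbar_0$ are independent of $t$. So are the elements of the kernels and cokernels of their linearized operators.
\end{itemize}
\end{Lemma}

\begin{proof}
The first two assertions are well known. Suppose that $L_\nu\to0$, $J_\nu\to J_0$ and $E(u_\nu)\to0$, but $\p_tu_\nu\not\equiv0$. There is no bubbling, so any sequence of translates of $u_\nu$ has a subsequence converging to a constant in $C^\infty_{loc}$.

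The field $\p_tu_\nu$ is a bounded solution of the linearized equation and, in a chart, has zero mean over each circle. Divide it by its sup-norm, and translate so that it has length at least $1/2$ somewhere on $\{s=0\}$. In the limit we get a bounded non-zero holomorphic map from the cylinder to $\C^n$ with zero mean, which is impossible. When $u_\nu$ is independent of $t$, the same argument applies to $\p_t\xi$ for $\xi$ in the kernel or cokernel.
\end{proof}

Choose a smooth function $f$ with $f(r)=0$ for $r\leq0$, $f'(r)<0$ for $r>0$, and $f'(r)=-1$ for $r\geq1/2$. Put
$$
F_{\eps,\lambda}=\eps g_0+\kappa\bigl(\lambda f(r)+(1-\lambda)f(r-1)\bigr).
$$
Here $\kappa\in(0,1/4)$ is fixed so small that $2F_{\eps,\lambda}\in\Uu$ for all $\eps\in[0,\kappa]$ and $\lambda\in[0,1]$.

A \emph{background} on $W_2$ is a function $F=F_{\eps,\lambda}$ with $\eps>0$ and $\lambda>0$. On $W_1$ we also require $\lambda=1$. In either case $F=0$ on $V$ and $dF=-\kappa\,dr$ on $C$, and the critical values of $F$ are $0$ and $F(m)=\eps$.

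A Hamiltonian $G$ on $W$ is \emph{admissible of weight} $w\in[1,2]$ if $G=wF$ on $B\cup C$. Its only one-periodic orbit meeting $B\cup C$ is $m$. We call $G$ non-degenerate if its contractible one-periodic orbits are non-degenerate. All almost complex structures below take values in $\Jj$ and equal $J_0$ on $B\cup C$.

We use two kinds of surfaces $\Sigma$, each with a one-form $\beta$:
\begin{itemize}
\item the cylinder, with $\beta=w(s)\,dt$ and $1\leq w(s)\leq2$;
\item the pair of pants, viewed as a double cover of the cylinder branched at one point, with $\beta$ the pull-back of $dt$. In standard coordinates on the ends, $\beta=dt$ on the two inputs and $\beta=2\,dt$ on the output.
\end{itemize}
Inputs are at $s=-\infty$. The Floer equation and the energy are
\begin{equation}\label{eq:floer}
(du-X_\Hh)^{0,1}=0,\qquad E(u)=\frac12\int_\Sigma|du-X_\Hh|^2.
\end{equation}
Here $\Hh$ is a one-form on $\Sigma$ with values in $C^\infty(W)$. It equals $F\beta$ on $B\cup C$, and on each end it equals $G\,dt$ for some non-degenerate admissible $G$.

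\begin{Lemma}\label{lem:confine}
There is $\hbar\in(0,\hbar_0)$, independent of $F$, $w(s)$, $\Hh$ and $J$, such that every solution of \eqref{eq:floer} in $W=W_j$ with $E(u)<\hbar$ has the following properties.
\begin{itemize}
\item[(a)] $r\circ u<j-1/4$ everywhere.
\item[(b)] If $d\beta=0$ and the output of $u$ is $m$, then $u\equiv m$. This constant solution is regular and has index zero.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Assume the contrary. The asymptotic orbits avoid $C$, so there are solutions $u_\nu$ with $E(u_\nu)\to0$ and points $z_\nu$ with $r(u_\nu(z_\nu))=j-1/4$. We may assume that $z_\nu$ converges, after translating along an end and replacing $\Sigma$ by the cylinder if necessary. Let $\psi_\nu$ be $r\circ u_\nu$ truncated to $[j-1/2,j]$. Since $dr(X_F)=0$ on $C$, we have $\|d\psi_\nu\|_{L^2}\to0$. Hence a subsequence of $\psi_\nu$ converges in $L^2_{loc}$ to a constant $c$.

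We claim that the convergence is locally uniform. Otherwise, $|\psi_\nu-c|$ reaches some fixed value $2\eta>0$ on a fixed compact connected subsurface. By continuity it equals $\eta$ at a point $z'_\nu$ of this subsurface where $\psi_\nu$ is at least $\eta$ away from $j-1/2$ and from $j$. Take a ball in $\Sigma\times C$ centered at $(z'_\nu,u_\nu(z'_\nu))$, of small radius independent of $\nu$, on which $|r-c|>\eta/2$.

In this ball the graph of $u_\nu$ is a proper holomorphic curve through the center. The almost complex structure is determined by $J_0$, $\kappa$ and $\beta$, and is uniformly tame. Up to a constant factor, the area of the curve is bounded by $E(u_\nu)$ plus the measure of $\{|\psi_\nu-c|>\eta/2\}$ in a fixed compact set. So the area tends to zero, contradicting the monotonicity lemma. This proves the claim.

Thus $c=j-1/4$, and $u_\nu$ eventually maps any given compact set into $C$. In a fixed annulus in an end, choose circles on which $\p_tu_\nu-wX_F\to0$ in $L^2$. A subsequence of these loops converges to a periodic orbit of $F$ in $C$ of period at most two. No such orbit exists, because $2F\in\Uu$ and $dF\neq0$ on $C$.

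(b) On $B$ we have $X_F=-2i\eps z$. Locally $\beta=d\theta$, and on $u^{-1}(B)$ the equation says that $e^{2i\eps\theta}u$ is holomorphic. Suppose that $u\not\equiv m$. Then $\log|u|$ is subharmonic there. On an end of weight $w$ asymptotic to $m$, the map $e^{-2\eps ws}u$ is holomorphic. Its Laurent expansion shows that the outward derivative of $\log|u|$ has a negative limit on this end. On the output this limit is $2\eps w-2\pi k<-1$, for some $k\geq1$.

Green's formula on $\{|u|\leq\rho\}$ now gives $\int_{|u|=\rho}\bigl|\nabla|u|\bigr|\geq\rho$ for every regular value $\rho<\rho_0$. Since $X_F$ is tangent to the spheres $|z|=\rho$, the coarea formula yields
$$
2E(u)\geq\int_{u^{-1}(B)}\bigl|\nabla|u|\bigr|^2\geq\rho_0^2/2.
$$
So it suffices to take $\hbar\leq\rho_0^2/4$.

The equation in $B$ is linear, so a small multiple of a kernel element at $u\equiv m$ is itself a solution with small energy. Hence the kernel is trivial. The index is zero because $m$ has Conley--Zehnder index $n$ on every end.
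\end{proof}

\begin{Remark}\label{rmk:confine}
The proof of (a) uses the equation only on $u^{-1}(C)$. It therefore applies, with $j=1$, to maps into $W_2$ that have their ends in $\{r<1/2\}$ and solve the equation for $W_1$ on $u^{-1}(C_1)$. It also applies with $-F$ in place of $F$.
\end{Remark}

\subsection{Filtered Floer homology}
Fix a field $\F$. We identify two cappings of an orbit when $\omega$ and $c_1$ vanish on their difference. In Section \ref{sec:exact}, where $\omega|_{\pi_2(W)}=0$ and $\F=\F_2$, we instead identify all cappings and forget the grading. Everything up to that section holds for both conventions.

Let $G$ be admissible and non-degenerate, and let $b-a\leq\hbar/2$. Denote by $\CF^{(a,b)}(G)$ the span of the capped one-periodic orbits with action in $(a,b]$. By Lemmas \ref{lem:small} and \ref{lem:confine}, solutions with energy less than $\hbar$ neither bubble nor approach $\p W$. All of them except $u\equiv m$ leave $B\cup C$, so transversality is achieved as in \cite{FHS}. Signs are defined as in \cite{FH}.

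Consequently, the usual identities obtained by counting ends of one-dimensional moduli spaces hold whenever the energy is below $\hbar$. In particular, $\CF^{(a,b)}(G)$ is a complex. Its homology $\HF^{(a,b)}(G)$ fits into the exact sequences of triples. For $a\leq a'$ and $b\leq b'$, inclusion and projection give a \emph{natural map} $\HF^{(a,b)}(G)\to\HF^{(a',b')}(G)$.

If $\int_0^1\max(G'_t-G_t)\,dt<c$, a small perturbation of the linear homotopy gives a chain map
\begin{equation}\label{eq:cont}
\CF^{(a,b)}(G)\to\CF^{(a+c,b+c)}(G').
\end{equation}
Indeed, solutions joining generators have energy less than $b-a$, and they can break only at generators. The composition of the maps from $G$ to $G'$ and back induces the natural map. When $G'=G$ and only $J$ changes, we may take $c=0$.

\section{An action selector in arbitrary manifolds}\label{sec:selector}

An action selector is usually attached to the fundamental class in the total Floer homology. Here there is no total homology. Instead, we recognize a fundamental cycle by its coefficient at $m$.

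From now on $e=\hbar/(100n)$ and $0<\eps\leq\min(\kappa,e)$.

\subsection{Displacement}
G\"urel's displacement principle, \cite[Theorem 1.1]{Gu}, which extends \cite{LS}, states the following. If a closed, connected, nowhere coisotropic submanifold has a nowhere vanishing normal field, then some Hamiltonian vector field is nowhere tangent to it. We use it in the following form, which also fixes $U$.

\begin{Lemma}\label{lem:disp}
There are a function $K\in\Uu$ supported in $V$, with $\max K-\min K<e$, and a tubular neighborhood $U$ of $M$, with $\bar U\times\T^2\subset V$, that have the following property. For every $H$ supported in $U$, the one-periodic orbits of $H\#K$ are exactly the critical points of $K$, and these lie outside $\bar U\times\T^2$.
\end{Lemma}

\begin{proof}
Let $y=(y_1,y_2)\in\T^2=\R^2/\Z^2$. Apply the displacement principle to $M\times\{y_2=0\}$ and to $M\times\{y_2=1/2\}$. We get $K_0$ with $X_{K_0}\notin TM\oplus\R\p_{y_1}$ at all points of $M\times\T^2$ with $y_2$ near $0$ or $1/2$. For large $R$, the Hamiltonian vector field of $K_0+R\cos2\pi y_2$ is then tangent to no slice $M\times\{y\}$.

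Cut this function off inside $V$ and multiply it by a small constant to obtain $K$. By compactness, $\varphi_K$ displaces every slice $M\times\{y\}$, and hence every $\bar U\times\{y\}$ when $U$ is small. The map $\varphi_H$ preserves these sets and is the identity outside their union. So $\varphi_H\varphi_K$ and $\varphi_K$ have the same fixed points, all outside $\bar U\times\T^2$. They are critical points of $K$ because $K\in\Uu$.
\end{proof}

\subsection{The definition}
Call a cycle in $\CF^{(a,b)}(G)$ \emph{fundamental} if $m$ with the trivial capping occurs in it, and no other capping of $m$ does. By Lemma \ref{lem:confine}(b), $m$ never occurs in a boundary. By the same lemma, the map \eqref{eq:cont} preserves fundamental cycles, provided that $G$ and $G'$ have the same weight and $a+c<0$. In particular, the existence of a fundamental cycle does not depend on $J$.

\begin{Definition}
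Let $G$ be admissible, possibly degenerate, and let $-\hbar/4<a<0$. Consider the numbers $b\in(0,\hbar/4)$ with the following property: for every small $\eta>0$ there is a non-degenerate admissible $G'$ of the same weight, with $|G'-G|<\eta$, that has a fundamental cycle in $\CF^{(a+\eta,b+\eta)}(G')$. The \emph{action selector} $\sigma_a(G)$ is the infimum of these $b$, with $\inf\emptyset=\infty$.
\end{Definition}

The maps \eqref{eq:cont} show the following.
\begin{itemize}
\item[$(*)$] If $\sigma_a(G)<b<\hbar/4$ and $a<a'<0$, then every non-degenerate admissible $G'$ of the same weight that is sufficiently $C^0$-close to $G$ has a fundamental cycle in $\CF^{(a',b)}(G')$.
\end{itemize}

\subsection{Properties of the action selector}
\begin{itemize}
\item[(AS1)] Let $G$ and $G'$ have the same weight, with $\int_0^1\max(G'_t-G_t)\,dt\leq c$. Then $\sigma_{a+c}(G')\leq\sigma_a(G)+c$, provided that $a+c<0$ and the right-hand side is less than $\hbar/4$.

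\item[(AS2)] Let $G_\tau$, $\tau\in[0,1]$, be a smooth family of admissible Hamiltonians of the same weight. Assume that they have the same one-periodic orbits and coincide on a neighborhood of the graphs of these orbits in $S^1\times W$. Then $\sigma_a(G_0)=\sigma_a(G_1)$.

\item[(AS3)] If $L\in\Uu$ is admissible with critical values in $[0,\hbar/4)$, then $\sigma_a(L)=\max L$.

\item[(AS4)] Let $H$, $H'$, $H''$ be supported in $V$, with $\varphi^t_{H''}$ homotopic to $\varphi^t_H\varphi^t_{H'}$ in $\Ham_c(V)$ with fixed end points. Suppose that $\sigma_a(H+F)$ and $\sigma_a(H'+F)$ are at most $b$, where $b<\hbar/8$ and $a+b<0$. Then $\sigma_{a+b}(H''+2F)\leq2b$.

\item[(AS5)] Let $H$ be supported in $V$ with $\varphi_H\neq\id$. There is $\delta>0$, independent of $F$, $\F$ and $a$, with the following property. If $\sigma_a(H+F)$ and $\sigma_a(\bar H+F)$ are at most $b$, and $a+b<0$, then $b\geq\delta$.

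\item[(AS6)] If $H$ is a Hamiltonian on $P$ supported in $U$, then $\sigma_a(H+F)<2e$ for $-5e\leq a<0$.
\end{itemize}

\subsection{Proofs of the properties}
\emph{(AS1)} This follows from \eqref{eq:cont}.

\emph{(AS2)} Choose a $C^2$-small $R$, vanishing on $B\cup C$, such that $G_0+R$ is non-degenerate. The one-periodic orbits of all the $G_\tau+R$ lie in the neighborhood where these Hamiltonians coincide. So the orbits and their actions do not depend on $\tau$.

Fix $\tau$. By compactness there is $E_0\in(0,\hbar/2)$ such that, for data $C^\infty$-close to $(G_\tau+R,J_0)$, every solution on the cylinder with energy less than $E_0$ joins a capped orbit to itself. Take $\tau'$ so close to $\tau$ that this applies to the homotopy between them and $|G_{\tau'}-G_\tau|<E_0/2$. Then no solution of the homotopy equation increases the action. Hence \eqref{eq:cont} is defined with $c=0$ in both directions.

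Thus the existence of a fundamental cycle of $G_\tau+R$ in a given interval is independent of $\tau$. It remains to let $R\to0$ and use $(*)$.

\emph{(AS3)} Approximate $L$ by an admissible Morse function $L'\in\Uu$ whose critical values exceed the lower end of the action interval. Take an autonomous $J$ for which the gradient flow is Morse--Smale. By Lemma \ref{lem:small}, the trivially capped critical points span a direct summand of the Floer complex. This summand is the part below level $b$ of the Morse complex of $(W,\p W)$.

Since $W$ is connected and oriented, the Morse cycles of top degree are the multiples of the sum of all local maxima. So a fundamental cycle exists exactly when $b\geq\max L'$.

\emph{(AS4)} The homotopy condition yields a flat Hamiltonian connection over the pair of pants, supported in $V$, with inputs $H$, $H'$ and output $H''$; cf.\ \cite[Section 4]{Sc}. It stays flat when $F\beta$ is added, since $d\beta=0$ and $F|_V=0$. On the ends, interpolate to close non-degenerate approximations $G$, $G'$, $G''$. For any $\eta>0$ this can be done with total curvature less than $\eta$.

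Counting solutions gives a chain map
$$
\CF^{(a+\eta,b+\eta)}(G)\otimes\CF^{(a+\eta,b+\eta)}(G')\to\CF^{(a+b+3\eta,\,2b+3\eta)}(G'').
$$
Indeed, solutions joining generators have energy less than $b-a$ and break only at generators. By Lemma \ref{lem:confine}(b), the product of two fundamental cycles is fundamental.

\emph{(AS5)} Choose a function $0\leq g\leq e$, not identically zero, supported in a ball in $V$ displaced by $\varphi_H$. Take it so small that $g+2F\in\Uu$ for all backgrounds $F$. The family $H\#(\tau g)+F$ satisfies the hypotheses of (AS2). Hence $\sigma_a(H\#g+F)=\sigma_a(H+F)$.

If $b<\hbar/8$, apply (AS4) to $\bar H$, $H\#g$ and $g$, and then use (AS3):
$$
\max g\leq\sigma_{a+b}(g+2F)\leq2b.
$$
So we can take $\delta=\frac12\max g$, which is less than $\hbar/8$.

\emph{(AS6)} By Lemma \ref{lem:disp}, the family $(\tau H)\#K+F$ satisfies the hypotheses of (AS2). Pass from $F$ to $\chi'K+F$ by (AS1), then to $H\#K+F$ by (AS2), and then to $H+F$ by (AS1). The total shift is $c=\max K-\min K$. Thus $\sigma_a(H+F)\leq\sigma_{a-c}(F)+c=\eps+c<2e$. \qed

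\section{Proofs}\label{sec:proofs}

In this section $H$ is a Hamiltonian on $P$ supported in $U$.

\subsection{Arbitrary fixed point sets}\label{sec:exact}
Assume that $\omega|_{\pi_2(M)}=0$. We work on $W_1$ with $F=F_{\eps,1}$, over $\F_2$, and without cappings. An \emph{approximation} of $H$ is a non-degenerate admissible $G$, of some weight $w\in[1,2]$, that is $C^2$-close to $H+wF$. Its spectrum is close to $\Ss(H)\cup\{w\eps\}$.

\begin{Lemma}\label{lem:essential}
Let $A>2\eps$ and $A\notin\Ss(H)$. For all sufficiently close approximations $G$ of $H$, consider the natural maps
$$
\iota_{b,b'}\colon\HF^{(A,b)}(G)\to\HF^{(A,b')}(G),\qquad A+e\leq b,\quad b+e\leq b'\leq A+\hbar/4.
$$
Either all of these maps vanish, for all such $G$, or none of them does.
\end{Lemma}

In the second case we call $A$ \emph{essential} for $H$.

\begin{proof}
We first show that, for $A\leq a<b\leq a+\hbar/4$, the natural map
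\begin{equation}\label{eq:short}
\HF^{(a,b)}(G)\to\HF^{(a+e,b+e)}(G)\quad\text{is zero.}
\end{equation}
By \eqref{eq:cont} it factors through $\HF^{(a+c,b+c)}(G')$, where $c$ is slightly larger than $\max K$ and $G'$ is $C^2$-close to $H\#K+wF$. By Lemma \ref{lem:disp}, the actions of the latter Hamiltonian do not exceed $\max(\max K,2\eps)<a+c$. So the complex of $G'$ in this interval is zero.

Suppose that $\iota_{b,b'}\alpha=0$. Then $\alpha$ is the image of a class in $\HF^{(b,b')}(G)$ under the connecting map. This class vanishes in $\HF^{(b+e,b'+e)}(G)$, so $\iota_{b,b+e}\alpha=0$ by naturality. Thus $\ker\iota_{b,b'}$ does not depend on $b'$.

Next, by \eqref{eq:short}, the image of $\iota_{b,b'}$ maps to zero in $\HF^{(A+e,b')}(G)$. It therefore equals the image of $\iota_{A+e,b'}$. Hence $\iota_{b,b'}=0$ if and only if $\iota_{A+e,A+2e}=0$.

Finally, fix a small $\eta>0$ such that close approximations have no actions in $[A,A+2\eta]$. Let $G$ and $G'$ be two of them with $|G-G'|<\eta$. By \eqref{eq:cont}, the map $\iota_{A+e,A+2e+2\eta}$ for $G$ factors through the map $\iota_{A+e+\eta,A+2e+\eta}$ for $G'$. So vanishing for $G'$ implies vanishing for $G$. Any two close approximations are joined by finitely many such steps, obtained by changing $w$ gradually.
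\end{proof}

Theorem \ref{thm:exact} rests on the following proposition.

\begin{Proposition}\label{prop:double}
If $A$ is essential for $H$ and $2A\notin\Ss(H^{(2)})$, then $2A$ is essential for $H^{(2)}$.
\end{Proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By (AS5) and (AS6), there is $\delta>0$ such that, after possibly replacing $H$ by $\bar H$,
\begin{equation}\label{eq:lower}
\sigma_{-4e}(H+F)\geq\delta
\end{equation}
for a sequence of values $\eps\to0$. The replacement reverses the orbits and changes the sign of their actions.

If $H\geq0$ and $H\not\equiv0$, then \eqref{eq:lower} holds for $H$ itself. Indeed, choose a small bump function $H_0$ in space and time with $0\leq H_0\leq H$ and $\varphi_{H_0}\neq\id$. By (AS1) and (AS3), $\sigma_{-4e}(\bar H_0+F)\leq\eps$. So \eqref{eq:lower} holds for $H_0$, and then for $H$ by (AS1).

We claim that every $A\in(2\eps,\delta)\setminus\Ss(H)$ is essential. By (AS6) and $(*)$, each close approximation $G$ of weight one has a fundamental cycle $\alpha\in\CF^{(-4e,2e)}(G)$. If $A$ is not essential, the image of $\alpha$ in $\HF^{(A,A+3e)}(G)$ vanishes. Then $\alpha$ differs by a boundary from a cycle in $\CF^{(-4e,A)}(G)$. This cycle is again fundamental, since $m$ does not occur in boundaries. Thus $\sigma_{-4e}(H+F)\leq A$, contradicting \eqref{eq:lower}.

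For almost every such $A$ we have $kA\notin\Ss(H^{(k)})$ for all $k=2^j$. All the $H^{(k)}$ are supported in $U$, so Proposition \ref{prop:double} shows inductively that $kA$ is essential for $H^{(k)}$. In particular, all close approximations of $H^{(k)}$ have an action in $(kA,kA+e]$. Hence
\begin{equation}\label{eq:dense}
\Ss(H^{(k)})\cap[kA,kA+e]\neq\emptyset.
\end{equation}
The spectra are closed and $\eps$ is arbitrarily small, so \eqref{eq:dense} holds for all $A\in(0,\delta)$. This proves (ii).

To prove (i), fix $N=2^l$. By compactness, the $N$-periodic orbits lie in finitely many free homotopy classes. So there is a multiple $N'$ of $N$ such that each of them that has a contractible iterate is contractible as an $N'$-periodic orbit. Among the orbits in (ii), those of minimal period at most $N$ therefore have mean actions in $\Ss(H^{(N')})/N'$. This set is nowhere dense, while by (ii) the mean actions are dense in $I$. Thus some orbit with mean action in $I$ has minimal period greater than $N$. For $H\geq0$ this also shows that $\varphi_H\neq\id$.

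To prove (iii), note that $\varphi_H^p\neq\id$. Indeed, a diffeomorphism of $U$ of finite order is an isometry of some metric, so it is trivial if it is the identity on an open set. Apply \eqref{eq:dense} to $H^{(p)}$, with $k=1$ and $A<e$. We get a contractible $p$-periodic orbit with non-zero action of absolute value at most $2e$. The action is positive if $H\geq0$.

Suppose that this orbit is the iterate $x^p$ of a one-periodic orbit $x$. For large $p$, the orbit $x$ is then contractible, because only finitely many free homotopy classes occur. Its action has the same sign as that of $x^p$ and absolute value at most $2e/p$. For large $p$ this contradicts the hypothesis.
\end{proof}

\subsubsection{The equivariant product}
To prove Proposition \ref{prop:double}, we use Seidel's construction, \cite{Se}. Let $G$ be an approximation of $H$ of weight one such that $G^{(2)}$ is also non-degenerate. Assume also that
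\begin{equation}\label{eq:generic}
\Aa_G(x)+\Aa_G(x')=\Aa_{G^{(2)}}(z)\quad\text{only when } x=x'\text{ and }z=x^2.
\end{equation}
This is achieved by adding to $G$ small functions that are constant near the graphs of the orbits. In particular, distinct contractible one-periodic orbits of $G$ have distinct actions.

Seidel lets the almost complex structure for $G^{(2)}$ depend on a point $(\nu_0,\nu_1,\dots)\in S^\infty$. The dependence is invariant under the shift of coordinates, and it intertwines the antipodal map with the half-turn of the circle. He couples the Floer equation on the cylinder and on the pair of pants to the gradient lines of $\sum k\nu_k^2$, and obtains the following. Here $h$ is a formal variable, and $T$ exchanges the factors of a tensor square.
\begin{itemize}
\item[(S1)] There is a differential $\p_{eq}=\p+h\p_1+\cdots$ on $\CF(G^{(2)})[[h]]$.
\item[(S2)] There is an $\F_2[[h]]$-linear chain map $\wp\colon\CF(G)^{\otimes2}[[h]]\to\CF(G^{(2)})[[h]]$, where the source has the differential $d=\p\otimes1+1\otimes\p+h(1+T)$.
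\item[(S3)] When the perturbation terms are small, $\p_{eq}$ and $\wp$ do not increase the action. The coefficient of $x^2$ in $\wp(x\otimes x)$ is $h^{n+\mu(x^2)-2\mu(x)}$, where $\mu$ is the Conley--Zehnder index; see \cite[Section 6]{Se}.
\end{itemize}
The action of a pair is the sum of the actions.

Seidel works in a Liouville domain, where exactness and convexity give the energy identity and compactness. We use (S1)--(S3) only for the complexes
$$
\mathcal D^b=\bigl(\CF(G)^{\otimes2}\bigr)^{(2A,b)}[[h]],\qquad
\mathcal E^b=\CF^{(2A,b)}(G^{(2)})[[h]],\qquad b\leq2A+\hbar/4,
$$
spanned by the generators with action in $(2A,b]$. On $B\cup C$ we keep the data $(F\beta,J_0)$, which are invariant under the covering involution. Solutions joining generators then have energy less than $\hbar$ and break only at generators. So Lemmas \ref{lem:small} and \ref{lem:confine} provide the required compactness. The coefficient in (S3) counts solutions of arbitrarily small energy. These stay near $x$, so the coefficient does not depend on the ambient manifold.

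We also need a map in the opposite direction; cf.\ \cite[Remark 6.10]{Se} and \cite{ShZh}. Reverse $s$ and $t$, and apply $(\nu_0,\dots,\nu_i)\mapsto(\nu_i,\dots,\nu_0)$, which reverses the gradient lines on $S^i$. This turns the data for $G$ into data for $\bar G$, and both complexes into their duals over $\F_2[[h]]$. By Remark \ref{rmk:confine}, the product for $\bar G$ is defined on these duals. Its transpose is a chain map
$$
\Delta\colon\mathcal E^b\to\mathcal D^b
$$
that does not increase the action. Reversal changes the sign of $\mu$, so by (S3) the coefficient of $x\otimes x$ in $\Delta(x^2)$ is $h^{n-\mu(x^2)+2\mu(x)}$. Together with \eqref{eq:generic}, this gives
\begin{equation}\label{eq:leading}
\Delta\wp(x\otimes x)=h^{2n}\,x\otimes x+\text{terms of smaller action}.
\end{equation}
The exponent depends only on the dimension. This is why a short action interval suffices.

\begin{proof}[Proof of Proposition \ref{prop:double}]
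Take a close approximation $G$ as above, and set $\ell=\hbar/4$. Since $A$ is essential, some cycle $y\in\CF^{(A,A+e)}(G)$ is non-zero in $\HF^{(A,A+\ell)}(G)$. Choose $y$ so that the largest action $c$ occurring in it is minimal. Let $x$ be the orbit of action $c$.

By minimality, $x$ is not a boundary in the quotient complex spanned by the orbits with action in $[c,A+\ell]$. So there is a cocycle $\xi$ on this quotient with $\xi(x)=1$. Extend $\xi$ by zero to all other orbits.

The functional $\xi\otimes\xi$ is a cocycle on $\mathcal D^{2A+\ell}$. Indeed, it vanishes on the image of $1+T$ and on all pairs of action less than $2c$. If $x'\otimes x''$ is a generator and $\xi(x'')\neq0$, then $\Aa_G(x')\leq2A+\ell-c<A+\ell$, and hence $\xi(\p x')=0$. The other factor is treated in the same way.

Let $z$ be the boundary of $y$ in the larger complex $\CF^{(2A-c,c)}(G)$. The actions in $z$ are at most $A$. Put
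$$
Y=h\,y\otimes y+z\otimes y.
$$
In the tensor square of this larger complex, $dY=z\otimes z$, which has action at most $2A$. So $Y$ defines a cycle in $\mathcal D^{2A+2e}$. It equals $h\,x\otimes x$ plus terms of action less than $2c$. By \eqref{eq:leading},
\begin{equation}\label{eq:pairing}
(\xi\otimes\xi)(\Delta\wp Y)=h^{2n+1}.
\end{equation}

Suppose that $2A$ is not essential for $H^{(2)}$. Let $Z$ be a cycle in $\mathcal E^b$, where $2A+e\leq b\leq2A+\ell-e$. By Lemma \ref{lem:essential}, applied to the approximation $G^{(2)}$, the constant term of $Z$ equals $\p Z'$ for some $Z'\in\CF^{(2A,b+e)}(G^{(2)})$. Hence $Z-\p_{eq}Z'=hZ_1$, where $Z_1$ is a cycle in $\mathcal E^{b+e}$.

Start with $Z=\wp Y$ and repeat this $2n+2$ times. This is possible because $(2n+4)e\leq\ell$. We find that the class of $\wp Y$ in the homology of $\mathcal E^{2A+\ell}$ is divisible by $h^{2n+2}$. This contradicts \eqref{eq:pairing}.
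\end{proof}

\subsection{Arbitrary submanifolds}\label{sec:general}
Now $\omega|_{\pi_2(M)}$ is arbitrary, and orbits are capped. Fix $\eps$. For an odd prime $p$, we use the background $F=F_{\eps,1}$ on $W_1$ and the background $F'=F_{\eps/p,1/p}$ on $W_2$. Note that $F'=F/p$ on $W_1$.

\begin{Proposition}\label{prop:prime}
Assume that $\Lambda(\varphi_H)$ is finite. Let $p$ be a sufficiently large prime for which $H$ has no simple contractible $p$-periodic orbit. Then, on $W_2$ and over $\F_p$,
$$
\sigma_{-4e/p}(H+F')\leq2e/p.
$$
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $p$ is large and $H$ has no simple contractible $p$-periodic orbit. Then the proposition applies to both $H$ and $\bar H$. By (AS5), $2e/p\geq\delta$, where $\delta>0$ does not depend on $p$. Hence there are only finitely many such primes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prime}]
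Let $G$ be non-degenerate and $C^\infty$-close to $H+F'$, and let $J$ be one-periodic and $C^\infty$-close to $J_0$. The required closeness depends on $p$. We take $(G,J)=(F',J_0)$ on $B\cup\{r\geq1/2\}$.

Then $G$ is admissible on $W_2$. The Hamiltonian $G^{(p)}$ is admissible on $W_1$ and close to $H^{(p)}+F$. We view its orbits and trajectories as $p$-periodic ones of $(G,J)$ in $W_1$. A trajectory $u$ of $G$ with $E(u)<\hbar/p$ stays in $W_1$, by Remark \ref{rmk:confine} applied to its iterate $u^p$.

We will show that $\CF^{(-4e/p,2e/p)}(G)$ is a direct summand of $\CF^{(-4e,2e)}(G^{(p)})$.

\emph{Step 1: orbits.} Write $\Lambda=\Lambda(\varphi_H)$, and note that $1\in\Lambda$. Choose one point $\zeta_i$ in each component of the complement of $\Lambda$ in the unit circle. By Lemma \ref{lem:small}, the unit eigenvalues at the fixed points of $H+F/p$ lie in
$$
\Lambda\cup\{\exp(i\theta):|\theta|\leq1/p\}.
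$$
For large $p$, each $p$-th root of unity $\zeta\neq1$ is joined to some $\zeta_i$ by a closed arc avoiding this set. These arcs also avoid the eigenvalues at the fixed points of $G$.

For large $p$, a one-periodic orbit of $H$ or $G$ with contractible $p$-th iterate is contractible, because only finitely many free homotopy classes occur.

Furthermore, $G$ has no simple contractible $p$-periodic orbits in $W_1$; cf.\ \cite{CMY}. Otherwise, as $G\to H+F'$, such orbits $x_\nu$ would subconverge to a contractible $p$-periodic orbit of $H+F/p$. By assumption, this is the iterate of a one-periodic orbit. Let $\Phi$ be the linearized time-one map there. In a chart, the differences $x_\nu(l+1)-x_\nu(l)$, $l\in\Z_p$, add up to zero. Normalizing them by their maximal length, we get in the limit a vector $v\neq0$ with $(1+\Phi+\dots+\Phi^{p-1})v=0$. So $\Phi$ has a non-trivial $p$-th root of unity as an eigenvalue, which is impossible.

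Hence $G^{(p)}$ is non-degenerate, and its contractible orbits are the iterates of those of $G$.

\emph{Step 2: indices.} Let $u$ be a trajectory of $G$ with $E(u)<\hbar/p$. Denote by $D_u^\zeta$ its complexified linearized operator, acting on sections with $\xi(s,t+1)=\zeta\xi(s,t)$. This operator is Fredholm unless $\zeta$ is an eigenvalue at one of the ends. The complexified operator of $u^p$ is $\bigoplus_{\zeta^p=1}D_u^\zeta$.

We claim that the operators $D_u^{\zeta_i}$ are invertible when $p$ is large. If not, there are data $(G_\nu,J_\nu)\to(H,J_0)$ on $W_1$, trajectories $u_\nu$ with $E(u_\nu)\to0$, and non-zero elements $\xi_\nu$ of the kernel or cokernel of $D_{u_\nu}^{\zeta_i}$. Normalize and translate so that $|\xi_\nu|$ attains its maximum $1$ on $\{s=0\}$.

A subsequence of $u_\nu$ converges to a one-periodic orbit of $H$. Along a further subsequence, $\xi_\nu$ converges to a bounded non-zero solution of $\pm\p_s\xi+Q\xi=0$, where $Q$ is the $\zeta_i$-twisted asymptotic operator of this orbit. The operator $Q$ is self-adjoint, and it is invertible because $\zeta_i\notin\Lambda$. So no such solution exists, and the claim follows.

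Moving $\zeta$ along the arcs from Step 1, we see that $D_u^\zeta$ has index zero for every $p$-th root of unity $\zeta\neq1$. In particular, $u$ and $u^p$ have the same index.

\emph{Step 3: transversality.} We show that the one-periodic $J$ can be chosen so that all $p$-periodic trajectories of energy at most $6e$ and index at most one are regular. Start with a $J$ that is regular for $G$. Up to translation, $G$ has finitely many trajectories $u$ of index one and energy at most $6e/p$.

Suppose that one of the operators $D=D_u^\zeta$, with $\zeta^p=1$ and $\zeta\neq1$, is not invertible. Its index is zero, so we can pick non-zero elements $\xi\in\ker D$ and $\eta\in\ker D^*$. By unique continuation, $\eta\neq0$ on an open dense set.

Also $\xi\notin\C\,\p_su$ on an open dense set. Indeed, suppose that $\xi=\gamma\,\p_su$ on a connected open set where $\p_su\neq0$. Then
$$
0=D\xi=(\p_s\gamma)\,\p_su+(\p_t\gamma)\,J\p_su.
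$$
The vectors $\p_su$ and $J\p_su$ are linearly independent in the complexified tangent space, so $\gamma$ is constant. By unique continuation $\xi=\gamma\,\p_su$ everywhere, which contradicts $\zeta\neq1$.

Choose a point outside $u^{-1}(B\cup C_1)$ that lies in both dense sets and is a regular point of $u$ in the sense of \cite[Theorem 4.3]{FHS}. Near its image, the graph $\{(t,u(s,t))\}\subset S^1\times W_1$ is a single embedded sheet. Take a function $q$ on $S^1\times W_1$ that vanishes on this sheet and has $dq(\xi)\neq0$ at the chosen point. Take an infinitesimal variation $Y$ of $J$ with $\langle YJ\p_su,\eta\rangle\neq0$ there. Multiply $q$ by a non-negative cut-off function with small support.

Now vary $J$ in the direction $qY$. The map $u$ remains a solution, and the derivative of $D$ is $\dot D\xi=dq(\xi)\,YJ\p_su$. Thus $\langle\dot D\xi,\eta\rangle_{L^2}\neq0$, so a small variation lowers $\dim\ker D$. It does not enlarge the other kernels or create new trajectories of index at most one and energy at most $6e/p$. After finitely many such variations, all the iterates $u^p$ are regular. This property is open in $J$.

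It remains to treat trajectories $v\colon\R\times\R/p\Z\to W_1$ that are not one-periodic. Fix $l\neq0$ in $\Z_p$ and $R>0$. We claim that the closed set
$$
\{(s,t):v(s,t)\in v([-R,R]\times\{t+l\})\}
$$
has no interior. The zeros of $\p_sv$ are discrete, so otherwise $v(s,t)=v(\psi(s,t),t+l)$ on some open set, with $\psi$ smooth. The Floer equation gives $\p_s\psi=1$ and $\p_t\psi=0$. By unique continuation, $v(s,t)=v(s+s_0,t+l)$ everywhere. Iterating $p$ times and using finiteness of the energy, we get $s_0=0$. Since $p$ is prime, $v$ is then one-periodic, a contradiction.

By the claim, Baire's theorem and \cite[Theorem 4.3]{FHS}, the graph of $v$ in $S^1\times W_1$ is a single embedded sheet near the images of a dense set of points. This is what the transversality argument of \cite{FHS} requires. So a generic small perturbation of the one-periodic $J$ makes all such $v$ regular and keeps $J$ regular for $G$.

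\emph{Step 4: counting modulo $p$.} By Steps 2 and 3, all non-trivial $p$-periodic trajectories of energy at most $6e$ have positive index, and those of index one are regular. Their count therefore equals the differential of $\CF^{(-4e,2e)}(G^{(p)})$ for any nearby regular almost complex structure.

The group $\Z_p$ acts on these trajectories by shifting $t$. It preserves their ends, areas and indices, and hence the cappings. It acts on the orientation line of each orbit, and does so trivially because $p$ is odd. So it preserves signs. By the argument in Step 3, the action is free on the translation classes of trajectories that are not one-periodic. Over $\F_p$, only the iterates $u^p$ contribute to the differential.

To compare the signs of $u$ and $u^p$, recall that they are defined by orienting the determinant lines of operators on the cappings. For the iterated capping $\bar x^p$, take the pull-back of the operator for $\bar x$ under $z\mapsto z^p$. It splits into its $\Z_p$-invariant part, whose determinant line is that of $\bar x$, and a complement. The complement is complex linear, being identified with the sum of the $\zeta$-eigenspaces with $\operatorname{Im}\zeta>0$. Thus an orientation for $\bar x$ induces one for $\bar x^p$. The operator of $u^p$ splits in the same way, and gluing respects the splittings and the complex orientations. With these choices, $u$ and $u^p$ have the same sign.

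The map $\bar x\mapsto\bar x^p$ is injective, because cappings are classified by the values of $\omega$ and $c_1$. It multiplies actions by $p$. If one end of $u^p$ carries an iterated capping, then so does the other. Hence this map identifies $\CF^{(-4e/p,2e/p)}(G)$ with a direct summand of $\CF^{(-4e,2e)}(G^{(p)})$. The complementary summand is spanned by the remaining capped orbits.

By (AS6) and $(*)$, the complex $\CF^{(-4e,2e)}(G^{(p)})$ contains a fundamental cycle. Its projection to the summand is a fundamental cycle in $\CF^{(-4e/p,2e/p)}(G)$. Since $G$ can be taken arbitrarily close to $H+F'$, the proposition follows.
\end{proof}

\end{document}
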